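\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\wt}{wt}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\La}{\Lambda}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\newcommand{\sh}[1]{\langle #1\rangle}

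\begin{document}
\title{Tilting sheaves on hypersurface stacks\\ of invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lekili and Ueda asked whether the hypersurface stack of an invertible polynomial has a tilting object. We construct a tilting sheaf whenever the stack is Calabi--Yau or of general type, for any number of variables and any number of loop summands. The construction also applies to many Fano stacks. Among them is the quotient of the Klein cubic threefold, on which no tilting object can consist of line bundles.
\end{abstract}

\section{Introduction}

An invertible polynomial $w$ in $n$ variables defines a smooth proper stack $X_w$, the quotient of the punctured hypersurface $\{w=0\}\setminus\{0\}$ by the full group of diagonal symmetries. For $n=3$ this is a weighted projective line, and its derived category is that of a canonical algebra \cite{GL}. If $w$ is a sum of Fermat monomials, then $X_w$ has a tilting object consisting of line bundles \cite{IU,HIMO}. In their work on mirror symmetry for Milnor fibers, Lekili and Ueda \cite[Section~1]{LU} ask whether $X_w$ has a tilting object for every $w$. Favero, Kaplan and Kelly \cite{FKK2} showed that line bundles do not suffice for the loop
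\[
x_5x_1^2+x_1x_2^2+x_2x_3^2+x_3x_4^2+x_4x_5^2 .
\]
More is known for the related category of matrix factorizations. It always has a full exceptional collection \cite{FKK}. It has a tilting object for chains \cite{HO}, for $n\le3$ \cite{Kr}, and under a divisibility condition on the weights \cite{FKK}. When $X_w$ is Calabi--Yau, these results pass to $X_w$ by Orlov's equivalence \cite{Or}. Otherwise the two categories differ by a semiorthogonal component, and tilting objects do not transfer formally.

Here we answer the question of Lekili and Ueda affirmatively for all $w$ such that $X_w$ is not Fano, that is, such that the weights of $w$ have sum at most $1$. We also answer it for all $w$ with $n\le4$ and for the loop displayed above. We do not settle the Fano case completely: our theorem requires numerical conditions which can fail when the sum of the weights is large.

Our construction resembles that of Drozd and Mazorchuk \cite{DM}. They refine the grading until the extensions between standard modules are governed by a height function, and in this way turn the standard modules into a tilting set. We refine the grading by adjoining one variable for each monomial of $w$. Our height is a linear function on a polyhedron, and each vertex contributes a finite family of standard sheaves. In \cite{DM} the height fixes the degree of an extension, so shifts produce a tilting set. In our situation it only confines the extensions between a new family and the part already constructed to degrees $0$ and $1$. We therefore replace shifts by universal extensions, as in \cite{DR,HP}. Auxiliary variables and variation of GIT quotients were applied to invertible polynomials in \cite{FKK}, and they produce exceptional collections, as does the toric method of \cite{Ka}. The new point is a path of quotients along which the original variables always have positive weight and the auxiliary ones have negative weight. This is what keeps our objects sheaves.

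Section~\ref{s2} contains the notation and the homological tools. Section~\ref{s3} describes the auxiliary stacks. The main theorem is stated and proved in Section~\ref{s4}, and Section~\ref{s5} treats particular families.

\section{Some generalities}\label{s2}

\subsection{Invertible polynomials}\label{s21}

Let $\kk$ be an algebraically closed field of characteristic $0$, and let $[n]=\{1,\dots,n\}$. As usual, we exclude monomials $x_ix_j$ with $i\ne j$ from invertible polynomials. By \cite{KS}, we can then write
\[
w=m_1+\dots+m_n,\qquad m_i=x_{i^-}\,x_i^{a_i},\qquad a_i\ge2,
\]
where $i\mapsto i^-$ is a partially defined injection of $[n]$ without fixed points. Its inverse is denoted by $i\mapsto i^+$. A variable with an undefined index is read as $1$, and a number or a vector with an undefined index as $0$. The orbits of $i\mapsto i^-$ split $w$ into summands, which are \emph{chains} (Fermat monomials included) and \emph{loops}. Put
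\[
\Gamma_w=\{g\in\Gm^n\mid m_1(g)=\dots=m_n(g)\},\qquad
X_w=[(\{w=0\}\setminus\{0\})/\Gamma_w].
\]
For $n\le2$ the category $\coh X_w$ is semisimple with finitely many simple objects, so in the study of $X_w$ we assume $n\ge3$.

The \emph{weights} $q_i$ and the \emph{dual weights} $q_i^\vee$ are defined by $a_iq_i+q_{i^-}=1$ and $a_iq^\vee_i+q^\vee_{i^+}=1$. They lie in $(0,1/a_i]$. Writing $|\cdot|$ for the sum of the coordinates of a vector, we have $|q|=|q^\vee|$. The canonical bundle of $X_w$ has degree $1-|q|$.

Call $J\subset[n]$ \emph{admissible} if $j^-$ is defined and lies outside $J$ for all $j\in J$. Put $J^-=\{j^-\mid j\in J\}$ and $I=[n]\setminus(J\cup J^-)$. Setting $x_j=1$ for $j\in J$ in $\sum_{i\in I}m_i$ gives an invertible polynomial $w_I$ in the variables $x_i$, $i\in I$. Let $\beta_i$ be $0$ for $i\in J$, let it be $1$ for $i\in J^-$, and let it be the weight of $x_i$ in $w_I$ for $i\in I$. Then
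\begin{equation}\label{e1}
a_k\beta_k+\beta_{k^-}-1=
\begin{cases}\alpha_k,&k\in J^-,\\ 0,&k\notin J^-,\end{cases}
\qquad\text{where }\alpha_k=a_k-1+\beta_{k^-}>0 .
\end{equation}
Multiplying \eqref{e1} by $q_k^\vee$ and summing gives $|\beta|-|q|=\sum_{k\in J^-}\alpha_kq_k^\vee$. Hence
\begin{equation}\label{e2}
\delta(J):=|\alpha|+1-|\beta|=1-|q|+\sum_{k\in J^-}\alpha_k(1-q_k^\vee).
\end{equation}
Our hypotheses on $w$ will be the following:
\begin{enumerate}[(I)]
\item\label{c1} $\delta(J)\ge0$ for every nonempty admissible $J$;
\item\label{c2} either $w$ is a loop, or the weights of each loop summand of $w$ have sum at most $1$.
\end{enumerate}
By \eqref{e2}, both hold if $|q|\le1$.

\subsection{Tilting sheaves and universal extensions}

Let $f:X\to Y$ be a morphism from a smooth Deligne--Mumford quotient stack to a scheme, and assume that the coarse space of $X$ is projective over $Y$. A coherent sheaf $T$ is \emph{$f$-tilting} if $Rf_*R\mathcal Hom(T,T)$ is a sheaf and the functor $Rf_*R\mathcal Hom(T,-)$ kills no nonzero quasi-coherent complex. For affine $Y$ we just say \emph{tilting}. In that case the second condition says that $T$ generates $D^b(\coh X)$ as a thick subcategory, and $\RHom(T,-)$ is an equivalence onto the bounded derived category of finitely generated $\End(T)$-modules \cite{Ke}. We use the same terminology for locally projective right modules over a coherent sheaf of algebras.

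The next lemma is the standard universal extension, cf. \cite{DR,HP}.

\begin{lemma}\label{ue}
Let $M$ and $Q$ be objects without higher self-extensions in a $B$-linear abelian category. Suppose that $\Ext^*(M,Q)=0$, that $\Ext^{\ge2}(Q,M)=0$, and that the $B$-module $\Ext^1(Q,M)$ has finitely many generators. Let $0\to M^k\to E\to Q\to0$ be the extension defined by these generators. Then $T=M\oplus E$ has no higher self-extensions. If $\La=\End(T)$ and $e$ is the projection onto $M$, then $\La e\La$ is a projective right module and $\La/\La e\La\cong\End(Q)$.
\end{lemma}

\begin{proof}
The map $\Hom(M^k,M)\to\Ext^1(Q,M)$ is onto, so $\Ext^{>0}(T,M)=0$. Moreover $\Ext^*(T,Q)=\Ext^*(Q,Q)$. Hence $\Ext^{>0}(T,T)=0$. Since $\Hom(M,Q)=0$, we have $\La e\La=\Hom(T,M\oplus M^k)$, and the quotient by this ideal is $\Hom(T,Q)=\End(Q)$.
\end{proof}

\subsection{Layered algebras}

We need a relative variant of a heredity chain.

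\begin{definition}
Let $\mathcal Z$ be a family of closed subschemes of $Y$. The \emph{layered} $\cO_Y$-algebras form the smallest class of coherent algebras which contains $0$ and all $\cO_Z$, $Z\in\mathcal Z$, and has the following property. If $e\in\La$ is a global idempotent, $\La e\La$ is locally projective as a left or as a right module, and $e\La e$ and $\La/\La e\La$ are layered, then $\La$ is layered.
\end{definition}

We use three cases. On a projective space, $\mathcal Z$ consists of the linear subspaces. On $\A^n=\Spec\kk[u_1,\dots,u_n]$ it consists of the coordinate subspaces, and on the blow-up $\mathrm{Bl}_0\A^n$ of their strict transforms. In the last two cases all data are required to be equivariant for the torus $\T=\Gm^n$. Induction shows that the property of being layered is preserved by passing to the opposite algebra and by external tensor products. It is also preserved by flat pullback, the family $\mathcal Z$ being pulled back too.

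\begin{proposition}\label{mono}
Let $\ell_1,\dots,\ell_m$ be linear forms on $\Z^n$ with non-negative integer coefficients, and let $C\subset[n]$. Let $\Omega\subset\Z^m$ be finite. Suppose that for each $i$ either $d_i$ is constant on $\Omega$, or $\Omega$ is stable under moving a nonzero coordinate $d_i$ one step towards $0$. For $d,d'\in\Omega$ let $\Hom(d,d')$ be the ideal of $\kk[u]/(u_j\mid j\in C)$ spanned by the monomials $u^\gamma$ with $\ell_i(\gamma)\ge d_i-d'_i$ for all $i$. Then the matrix algebra $\La=\bigoplus\Hom(d,d')$ is layered.
\end{proposition}

\begin{proof}
We use induction on the size of $\Omega$, the case of one element being clear. Choose a non-constant coordinate $d_i$. Replacing $\Omega$ by $-\Omega$ and $\La$ by its opposite if necessary, we may assume that the maximum $k$ of $d_i$ is positive. Let $e$ be the idempotent of the subset $\{d_i<k\}$, and let $e_i$ be the $i$-th basis vector. If $d_i=k$, then $\Hom(-,d-e_i)\subset\Hom(-,d)$, with equality at every $d'$ such that $d'_i<k$. So the part of $\La e\La$ lying in $\Hom(-,d)$ is the projective module $\Hom(-,d-e_i)$. The quotient $\La/\La e\La$ is the algebra associated with the subset $\{d_i=k\}$, where $C$ is enlarged by the indices occurring in $\ell_i$. Both subsets satisfy the hypothesis.
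\end{proof}

\begin{proposition}\label{glue}
Let $Y$ be a projective space or $\mathrm{Bl}_0\A^n$. Every layered $\cO_Y$-algebra $\La$ has a locally projective tilting module. In the second case this module can be chosen equivariant, with endomorphism algebra layered over $\A^n$.
\end{proposition}

\begin{proof}
For $\La=\cO_Z$ on a projective space, take Beilinson's bundle. If $Z$ is the blow-up of the origin in a coordinate subspace of dimension $p$, with exceptional divisor $D$, take $\bigoplus_{k=0}^{p-1}\cO(kD)$. Its endomorphism algebra is layered by Proposition~\ref{mono}, applied to the single form $|\gamma|$.

The duality $\mathcal Hom_\La(-,\La)$ shows that the claims for $\La$ and for its opposite are equivalent. So in the inductive step we may assume that $\La e\La$ is locally projective as a right module. It is then locally a summand of a sum of copies of $e\La$. Let $M$ be the $\La$-module induced from a tilting $e\La e$-module, and let $Q$ be a tilting $\La/\La e\La$-module. Locally $M$ and $e\La$ have the same additive closure, and $Q$ has a projective resolution of length one whose left term lies in this closure. Therefore $R\mathcal Hom_\La(M,Q)=0$, the self-extensions of $Q$ over $\La$ and over $\La/\La e\La$ agree, and $\mathcal Ext^{\ge2}_\La(Q,M)=0$.

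Twist $Q$ by a large negative power of an ample line bundle. Then $\mathcal Hom(Q,M)$ and $\mathcal Ext^1(Q,M)$ have no higher cohomology and are globally generated. Apply Lemma~\ref{ue} over $B=\Gamma(\cO_Y)$, using homogeneous generators in the equivariant case. Global generation gives $\mathcal Ext^1(E,M)=0$. So the local resolutions of $E$ split, and $E$ is locally projective. A complex orthogonal to $M$ is killed by $e$ and comes from $\La/\La e\La$. If it is also orthogonal to $Q$, it vanishes. Thus $M\oplus E$ is tilting. The assertion on its endomorphism algebra follows from Lemma~\ref{ue}.
\end{proof}

In particular, suppose that $f:X\to Y$ has an $f$-tilting sheaf $T_0$ whose endomorphism algebra $\La$ is layered. Applying $-\otimes_\La T_0$ gives a tilting sheaf on $X$ which, locally over $Y$, is a summand of a sum of copies of $T_0$.

\subsection{Windows}\label{s24}

Let $\cX$ be the quotient of a smooth quasi-affine variety by a torus. We call $\cX$ a \emph{simple wall} if it has an open substack $[\Spec A/G_0]$, called the \emph{chart}, with the following properties.
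\begin{itemize}
\item The group $G_0$ is diagonalizable, and its character group $L_0$ has rank one. We fix a surjection $\wt:L_0\to\Z$.
\item There are nonempty regular sequences $y$ and $z$ of homogeneous elements of $A$, of positive and negative weights respectively, such that $A/(y)=\kk[z]$ and $A/(z)=\kk[y]$.
\item The substacks $S_y=\{y=0\}$ and $S_z=\{z=0\}$ are closed in $\cX$.
\end{itemize}
Note that $A/(y)^k=\kk[y,z]/(y)^k$ for all $k$. Put
\[
X_+=\cX\setminus S_y,\qquad X_-=\cX\setminus S_z,\qquad
\eta_+=\sum_i\wt y_i,\qquad\eta_-=-\sum_i\wt z_i .
\]
We write $N\sh\lambda$ for the graded module $N$ with its degrees raised by $\lambda\in L_0$. The \emph{weights} of a complex on $\cX$, or on the chart, are the weights which occur in its derived fiber at the \emph{origin} $y=z=0$. Each of $S_y$ and $S_z$ is a Kempf--Ness stratum, so we have the following.

\begin{theorem}[{\cite[Theorem~2.10]{HL}, see also \cite{BFK}}]\label{win}
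For each $r\in\Z$, restriction is an equivalence from the full subcategory of $D^b(\coh\cX)$ of objects with weights in $[r,r+\eta_\pm)$ onto $D^b(\coh X_\pm)$.
\end{theorem}

Let $K$ and $M$ be perfect complexes on the chart, where $K$ has weights $\ge r$ and $M$ has weights $<r+\eta_+$. Then
\begin{equation}\label{e3}
\RHom(K,\cO_{S_y}\sh\lambda)=0\quad(\wt\lambda<r),\qquad
\RHom(K,R\Gamma_{S_y}M)=0 .
\end{equation}
Indeed, the restriction of $K$ to $S_y$ is built from modules $\kk[z]\sh\mu$ with $\wt\mu\ge r$, and $\kk[z]$ has no elements of positive weight. This gives the first equality. The second follows from it, since the filtration by powers of $(y)$ builds $R\Gamma_{S_y}M$ from shifts of modules $\cO_{S_y}\sh\lambda$ with $\wt\lambda<r$.

\section{Basic properties of the auxiliary stacks}\label{s3}

Adjoin variables $t_1,\dots,t_n$ and put $u_i=t_im_i$ and $W=u_1+\dots+u_n$. Grade $\kk[x,t]$ by $\Z^n\oplus\Z c$, with
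\[
\deg x_i=e_i,\qquad\deg t_i=c-a_ie_i-e_{i^-},
\]
so that $\deg u_i=c$. Let $G=\Gm^n\times\Gm$ be the corresponding torus. A second torus $\T$ acts by scaling the $t_i$. Put $\ell_i(\gamma)=a_i\gamma_i+\gamma_{i^+}$ and
\[
\Pi=\{\gamma\in\mathbb R^n\mid\gamma_i\ge0,\ \ell_i(\gamma)\ge h_i\text{ for all }i\},
\]
where $h$ is a generic rational vector close to $(1,\dots,1)$. We call $|\gamma|$ the \emph{height} of $\gamma$. For a point $p=(x,t)$ let $\Pi(p)$ be the face of $\Pi$ on which $\gamma_i=0$ whenever $t_i=0$, and $\ell_i(\gamma)=h_i$ whenever $x_i=0$. Inspection of monomials shows that $p$ is semistable for the character $\sigma c-h$ if and only if $\Pi(p)$ contains a point of height $\sigma$.

\begin{proposition}\label{poly}
\begin{enumerate}[(i)]
\item The polyhedron $\Pi$ is simple. Its vertices $\gamma^J$ are indexed by the admissible sets $J$, and $\gamma^J$ is given by $\gamma_k=0$ for $k\in J^-$ and $\ell_i(\gamma)=h_i$ for $i\notin J$. The heights of the vertices are distinct, and
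\begin{equation}\label{e4}
|\gamma|=|\gamma^J|+\sum_{i\notin J}\beta_i(\ell_i(\gamma)-h_i)-\sum_{k\in J^-}\alpha_k\gamma_k .
\end{equation}
The smallest height is $\sigma_0=|\gamma^\emptyset|$.
\item The face $\Pi(p)$ is nonempty if and only if $p$ satisfies
\begin{equation}\label{e5}
t_i=0\ \Longrightarrow\ i^+\text{ is defined and }t_{i^+}x_{i^+}\ne0 .
\end{equation}
In this case it is unbounded if and only if some $u_l$ is nonzero at $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\gamma\in\Pi$ and $\gamma_i=0$, then $i^+$ is defined and $\gamma_{i^+}\ge h_i$. Hence $\gamma_{i^+}>0$ and $\ell_{i^+}(\gamma)\ge2h_i>h_{i^+}$. This shows that \eqref{e5} is necessary. It also shows that for each $j$ at most one of the equalities $\gamma_{j^-}=0$ and $\ell_j(\gamma)=h_j$ holds. So a vertex satisfies exactly one for each $j$, and has the stated form.

Conversely, let $J$ be admissible. For $h=(1,\dots,1)$ the equations of $\gamma^J$ give $\gamma_j=1$ for $j\in J$, and the dual weights of $w_I$ on $I$. The remaining inequalities hold strictly, and this persists for nearby $h$. If $p$ satisfies \eqref{e5}, then $\Pi(p)$ contains $\gamma^J$ for $J=\{i^+\mid t_i=0\}$.

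Formula \eqref{e4} restates \eqref{e1}. It gives $|\gamma^J|=\sum\beta_ih_i$, and these linear forms in $h$ have distinct supports. It also shows that a descending edge leaves $\gamma^J$ unless $J=\emptyset$. Finally, the recession cone of a nonempty face $\Pi(p)$ is spanned by the basis vectors $e_l$ with $u_l(p)\neq0$.
\end{proof}

Let $\hY$ be the quotient of the open set \eqref{e5} by $\Gm^n$. It is a GIT quotient, so $\rho=(u_1,\dots,u_n):\hY\to\A^n$ is projective, and it is $\T$-equivariant. It is the product of the corresponding morphisms for the summands of $w$.

For $\sigma>\sigma_0$ let $X_\sigma$ be the quotient by $G$ of the semistable locus in $\{W=0\}$. We also need a toric version. Adjoin a variable $s$ of degree $-c$ and let $Y_\sigma$ be the quotient by $G$ of the semistable locus in $\Spec\kk[x,t,s]$. Here $(p,s)$ is semistable if and only if $\Pi(p)$ contains a point of height $\ge\sigma$, with equality when $s=0$. If $\sigma$ is not the height of a vertex, these are Deligne--Mumford stacks, projective over $\kk$ and over $\Spec\kk[su_1,\dots,su_n]$ respectively.

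\begin{proposition}\label{walls}
\begin{enumerate}[(i)]
\item The stacks $X_\sigma$ are smooth. For $\sigma$ slightly larger than $\sigma_0$ we have $X_\sigma=X_w$. For $\sigma\gg0$ the stack $\hX=X_\sigma$ is the quotient of $\rho^{-1}\{u\ne0,\ \sum u_i=0\}$ by the diagonal of $\T$.
\item For $\sigma<\sigma_0$ we have $Y_\sigma=\hY$. For $\sigma\gg0$ the stack $Y_\sigma$ is the quotient of $\rho^{-1}\{u\neq0\}\times\A^1$ by $\Gm$, and it maps to $\mathrm{Bl}_0\A^n$.
\item Let $\sigma=|\gamma^J|$. Then $Y_\sigma$ is a simple wall between $Y_{\sigma\pm\varepsilon}$. If $J\ne\emptyset$, then $X_\sigma$ is a simple wall between $X_{\sigma\pm\varepsilon}$. In both cases $\eta_--\eta_+$ is a positive multiple of $\delta(J)$. The sequence $z$ consists of the $t_k$, $k\in J^-$, together with $s$ in the toric case. The other $t_k$ are invertible on the chart.
\end{enumerate}
\end{proposition}

\begin{proof}
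Let $p$ be a critical point of $W$ satisfying \eqref{e5}. Then all $m_i=\partial W/\partial t_i$ vanish. If $x_j\ne0$, then $j^-$ is defined and $x_{j^-}=0$, so $\partial W/\partial x_{j^-}=t_jx_j^{a_j}$ and $t_j=0$. By \eqref{e5} we get $m_{j^+}\ne0$, a contradiction. Hence $x=0$, and $p$ is unstable for $\sigma>\sigma_0$. This proves smoothness. Just above $\sigma_0$ semistability means that $x\ne0$ and all $t_i\ne0$. The group $G$ acts transitively on such $t$, with stabilizer $\Gamma_w$. The remaining claims in (i) and (ii) follow from Proposition~\ref{poly}(ii).

For (iii), consider the open set of those $p$ with $\gamma^J\in\Pi(p)$. On it the $n$ variables $x_j$, $j\in J$, and $t_k$, $k\notin J^-$, are invertible. Their degrees are linearly independent because $\Pi$ is simple. Set them equal to $1$ and let $G_0$ be the stabilizer. By \eqref{e1}, up to a common positive factor, the remaining variables have weights
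\[
\wt x_i=\beta_i>0\ \ (i\notin J),\qquad\wt t_k=-\alpha_k\ \ (k\in J^-),\qquad\wt s=-1 .
\]
By \eqref{e4}, a semistable point becomes unstable at $\sigma+\varepsilon$ exactly when these $x_i$ vanish. It becomes unstable at $\sigma-\varepsilon$ exactly when the variables $z$ vanish. Both loci lie in our open set. In the toric case we are done, taking $y=(x_i)_{i\notin J}$, since then $\eta_+=|\beta|$ and $\eta_-=|\alpha|+1$.

For the hypersurface choose $k\in J^-$ and let $y$ consist of the $x_i$ with $i\notin J$, $i\ne k$. Then
\[
W=x_kg+W',\qquad g=1+t_kx_k^{a_k-1}x_{k^-},
\]
where $W'\in(y)$ does not involve $x_k$. The function $g$ is invariant and equals $1$ on both unstable loci. Invert it and let $A$ be the coordinate ring of $\{W=0\}$. Then $A/(y)=\kk[z]$ and $A/(z)=\kk[y]$, and the sequences are regular by a count of dimensions. Now $\eta_+=|\beta|-1$ and $\eta_-=|\alpha|$.
\end{proof}

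Let $\cL_d$ be the equivariant line bundle on $\hY$ of degree $d\in\Z^n$. Let $\Omega$ be the set of all $d$ with $-1\le d_i\le a_i-1$ and
\begin{equation}\label{e6}
d_i=-1\ \Rightarrow\ d_{i^+}\le0,\qquad d_i=a_i-1\ \Rightarrow\ d_{i^+}\ge0 .
\end{equation}
In \eqref{e6} only, we read $d_{i^+}$ as $1$ if $i^+$ is undefined. The set $\Omega$ is stable under moving coordinates towards $0$.

\begin{proposition}\label{rel}
Let $w$ be a chain and $U=\A^n$, or let $w$ be a loop and $U=\A^n\setminus\{0\}$. Then $\bigoplus_{d\in\Omega}\cL_d$ is $\rho$-tilting over $U$. Its endomorphism algebra is the restriction to $U$ of the layered algebra of Proposition~\ref{mono}, for the forms $\ell_i$ and $C=\emptyset$.
\end{proposition}

\begin{proof}
Number the variables so that $i^+=i+1$ for $i<n$. For a loop it suffices, by symmetry, to work over $\{u_n\ne0\}$.

\emph{Cohomology.} Let $b=d'-d$ with $d,d'\in\Omega$. Then $|b_i|\le a_i$. Moreover, $b_i=a_i$ implies that $i^+$ is defined and $b_{i^+}\ge0$. The cohomology of $\cL_b$ is graded by the Laurent monomials $t^\gamma x^\xi$, where $\gamma\in\Z^n$ and $\xi_i=\ell_i(\gamma)+b_i$. For a loop we have inverted $u_n$, so we may assume $\gamma_n\gg0$.

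Let $\Sigma$ be the simplicial complex of those sets of variables which can vanish simultaneously. It is a flag complex, and its non-edges are $\{t_i,t_{i^+}\}$ and $\{t_i,x_{i^+}\}$. The variable $t_n$ of a chain is not a vertex. Let $N$ be the full subcomplex on the vertices with negative exponent. The component of $H^p$ in question is the reduced cohomology $\widetilde H^{p-1}(N)$, see \cite[Section~4]{BH}.

If $\gamma\ge0$, then $N$ is empty or a simplex. Otherwise we show that $N$ is a cone. Let $i$ be the largest index with $\gamma_i<0$, and let $f\le i$ be the first index of the run of negative entries ending at $i$. If $\xi_f<0$, then $x_f$ is a cone point. This inequality holds if $f<i$, or if $i^+$ is undefined. So suppose that $f=i$ and $\xi_i\ge0$. Then either $\gamma_{i+1}\ge1$, or $b_i=a_i$ and hence $b_{i+1}\ge0$. In both cases $\xi_{i+1}\ge0$, and $t_i$ is a cone point. Thus the higher cohomology vanishes, and $H^0$ is spanned by the monomials with $\gamma,\xi\ge0$. Identifying $t^\gamma x^\xi$ with $u^\gamma$ gives the stated algebra.

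\emph{Generation.} Let $V_0=\Spec\kk[t_1]$. Let $V_k$ be the stack-theoretic weighted blow-up of $V_{k-1}\times\Spec\kk[t_{k+1}]$ along $Z_k=\{t_k=t_{k+1}=0\}$, given by the substitution
\[
t_k\mapsto t_kx_k^{a_k},\qquad t_{k+1}\mapsto t_{k+1}x_k .
\]
For $k\geq 2$ the center $Z_k$ lies in $\{t_{k-1}\ne0\}$. For a chain, $\hY$ is the closed substack $\{t_{n+1}=0\}$ of $V_n$, and it lies in $\{t_n\ne0\}$. For a loop, $\rho^{-1}\{u_n\ne0\}=V_{n-2}\times\Gm$.

Let $\Omega_k^0$, $\Omega_k^+$ and $\Omega_k^-$ be the sets of strings $(d_1,\dots,d_k)$ allowed by the defining conditions of $\Omega$ when $d_{k+1}$ is zero, positive and negative respectively. It suffices to prove that the line bundles indexed by $\Omega^0_k$ generate on $V_k$, and that those indexed by either of $\Omega_k^\pm$ generate on $\{t_k\ne0\}$. For $k=0$ the last open set is understood to be $V_0$, and the claims are trivial.

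Let $F$ be right orthogonal to one of these families. Let $F_j$ be the derived direct image on $V_{k-1}\times\A^1$ of $F\otimes\cL_{-je_k}$. The allowed values of $d_k$ form an interval containing $0$, with $a_k+1$ elements in the first case and $a_k$ elements in the other two. By induction on $k$ we have $F_0=0$. Let $j\ne0$ be an allowed value, and suppose that its neighbor $j'$ closer to $0$ has $F_{j'}=0$. The map between $F_j$ and $F_{j'}$ given by $x_k$ is an isomorphism outside $Z_k$, so $F_j$ is supported on $Z_k$. It is also orthogonal to $\Omega^+_{k-1}$ or to $\Omega_{k-1}^-$. Hence $F_j=0$ by induction. The Koszul complex of $(t_k,t_{k+1})$ in the first case, and the invertibility of $t_k$ in the other two, now give $F_j=0$ for all $j\in\Z$. So $F=0$.
\end{proof}

\section{Main theorem}\label{s4}

\begin{theorem}[Main Theorem]\label{main}
Let $w$ be an invertible polynomial satisfying \eqref{c1} and \eqref{c2}, for instance any invertible polynomial with $|q|\le1$. Then $X_w$ has a tilting sheaf $T$. Consequently $D^b(\coh X_w)$ is equivalent to the bounded derived category of finite-dimensional modules over the finite-dimensional algebra $\End(T)$.
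\end{theorem}

We construct $T$ by descending induction on the height, in three propositions. The induction carries along the following property. A complex $F$ on one of the stacks of Section~\ref{s3} is \emph{regular} if its tensor product with the Koszul complex of any subset of the auxiliary variables $t_1,\dots,t_n,s$ is concentrated in degree $0$. The empty subset is included, so a regular complex is a sheaf. Regularity is preserved by extensions, direct summands and flat pullback. Vector bundles on the toric stacks $Y_\sigma$ and $\hY$ are regular.

\begin{proposition}\label{cross}
Let $\cX$ be one of the walls of Proposition~\ref{walls}(iii), with $\delta(J)\ge0$. If $X_+$ has a regular tilting sheaf $F$, then $X_-$ has a regular tilting sheaf $T$. In the toric case, if $F$ is equivariant and $\End(F)$ is layered, then $T$ can be chosen with the same properties.
\end{proposition}

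\begin{proof}
Put $\Delta=\eta_--\eta_+\ge0$ and fix $r\gg0$. By Theorem~\ref{win}, $F$ extends to a complex $M$ on $\cX$ with weights in $[r,r+\eta_+)$, and $\Ext^*(M,M)=\End(F)$.

\emph{The complex $M$ is regular.} Its derived restriction $\overline M$ to $S_z$ is a complex of free graded $\kk[y]$-modules with generators of weights in $[r,r+\eta_+)$. So $\overline M$ vanishes in weights $<r$, while its local cohomology at the origin vanishes in weights $\ge r$. Hence in a degree $\lambda$ of weight $\ge r$ it computes the cohomology of the corresponding twist of $F$ on the weighted projective stack $S_z\setminus\{0\}$. The derived restriction of $F$ to this stack is a sheaf, because $F$ is regular. By Serre vanishing, $\overline M$ is concentrated in degree $0$.

By Nakayama's lemma, the Koszul complex of $M$ on any subset of $z$ is then concentrated in degree $0$ at the origin. The other auxiliary variables are units there. The locus where $M$ fails to be regular is closed, invariant, and contained in $S_y$. It misses the origin, so it is empty.

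\emph{Standard sheaves.} The sheaves $\cO_{S_y}\sh\lambda$ with $r-\Delta\le\wt\lambda<r$ play the role of standard modules. For such $\lambda$ put
\[
Q_\lambda=\bigl(\kk[y]\sh\lambda/\kk[y]\sh\lambda_{\wt\ge r}\bigr)\otimes_\kk\kk[z].
\]
This is a module over some $A/(y)^k$, and so a sheaf on $\cX$ supported on $S_y$. It is filtered by $\cO_{S_y}\sh\lambda$ and by standard sheaves of larger weight. In particular it is regular. By the Koszul resolution, the weights of $\cO_{S_y}\sh\lambda$ lie in $[\wt\lambda,\wt\lambda+\eta_+]$. Thus $M$ and all $Q_\lambda$ belong to the category $\mathcal G$ of objects with weights in $[r-\Delta,r+\eta_+)$. Restriction identifies $\mathcal G$ with $D^b(\coh X_-)$.

These objects generate $\mathcal G$. Indeed, let $N\in\mathcal G$ have lowest weight $\nu<r$. In a minimal free resolution of $N|_{S_y}$ over $\kk[z]$, the generators of weight $>\nu$ span a subcomplex. The quotient is a sum of shifted standard sheaves of weight $\nu$. The cone of the map from $N$ to this sum has weights in $(\nu,r+\eta_+)$. Repeating this step, we reach an object with weights in $[r,r+\eta_+)$, and $M$ generates all such objects.

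\emph{Extensions.} On the chart let $K_\lambda$ be the kernel of $A\sh\lambda\to Q_\lambda$. Its derived restriction to $S_z$ is $\kk[y]\sh\lambda_{\wt\ge r}$, so its weights are $\ge r$. Now \eqref{e3} gives
\begin{gather*}
\RHom(M,Q_\lambda)=0,\qquad\RHom(Q_\lambda,Q_\mu)=(Q_\mu)_\lambda,\\
\RHom(Q_\lambda,M)=\RHom(Q_\lambda,R\Gamma_{S_y}M)=(R\Gamma_{S_y}M)_\lambda ,
\end{gather*}
where the subscript denotes the component of degree $\lambda$. Since $M$ is a sheaf, for $i\ge2$ we obtain
\[
\Ext^i(Q_\lambda,M)=H^{i-1}(\Spec A\setminus\{y=0\},F)_\lambda .
\]
This vanishes by Serre's theorem on $\operatorname{Proj}A_{\wt\ge0}$, as $\wt\lambda\ge r-\Delta\gg0$. So Lemma~\ref{ue} applies to $M$ and $Q=\bigoplus Q_\lambda$. The resulting sheaf $M\oplus E$ is regular, generates $\mathcal G$, and has no higher self-extensions. Its restriction to $X_-$ is the required $T$.

\emph{The toric case.} Theorem~\ref{win} for the group $G\times\T$ shows that $M$ is equivariant. We linearize the $Q_\lambda$ and use homogeneous generators in Lemma~\ref{ue}. It remains to see that $\End(Q)$ is layered. Let $e$ be the projection onto the summands of weight $r-1$, which are standard sheaves. Then $e\End(Q)e$ is a product of copies of $\kk$, supported at $0\in\A^n$. Each of the other $Q_\lambda$ is an extension, by a sum of these standard sheaves, of the analogous sheaf $Q'_\lambda$ truncated at $r-1$. By \eqref{e3}, the standard sheaves of weight $r-1$ are left orthogonal to all $Q'_\lambda$. As in Lemma~\ref{ue}, the ideal generated by $e$ is therefore projective, with quotient $\End(\bigoplus Q'_\lambda)$. Induction on the number of weights finishes the proof.
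\end{proof}

\begin{proposition}\label{local}
Let $w$ be a chain, or a loop with $|q|\le1$. Then $\hY$ has an equivariant regular tilting sheaf whose endomorphism algebra is layered over $\A^n$.
\end{proposition}

\begin{proof}
For a chain this is Proposition~\ref{rel}. Let $w$ be a loop and $\sigma\gg0$. By Proposition~\ref{walls}(ii), the morphism $Y_\sigma\to\mathrm{Bl}_0\A^n$ is the base change of $[\hY/\T]\to[\A^n/\T]$ along the smooth morphism $\mathrm{Bl}_0\A^n\to[(\A^n\setminus\{0\})/\T]$ given by $u$. The nonempty pullbacks of coordinate subspaces are their strict transforms. Propositions~\ref{rel} and~\ref{glue} thus give an equivariant tilting bundle on $Y_\sigma$ with layered endomorphism algebra. By \eqref{e2}, we have $\delta(J)\ge0$ for all admissible $J$, including $J=\emptyset$. So Proposition~\ref{cross} lets us lower $\sigma$ past all vertices, and we arrive at $\hY$.
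\end{proof}

\begin{proposition}\label{top}
If $w$ satisfies \eqref{c2}, then $\hX$ has a regular tilting sheaf.
\end{proposition}

\begin{proof}
There is an equivariant regular sheaf $T_0$ on $\hY$ which is $\rho$-tilting over $\A^n\setminus\{0\}$, and whose endomorphism algebra there is the restriction of a layered algebra. If $w$ is a loop, take the bundle of Proposition~\ref{rel}. Otherwise take the external tensor product of the sheaves given by Proposition~\ref{local} for the summands of $w$.

Let $P\subset\mathbb P^{n-1}$ be the hyperplane $\sum u_i=0$. It is transversal to all torus orbits, so the morphism $P\to[\A^n/\T]$ is smooth. By Proposition~\ref{walls}(i), the morphism $f:\hX\to P$ is the corresponding base change of $[\hY/\T]\to[\A^n/\T]$. Hence the pullback of $T_0$ is regular and $f$-tilting. Its endomorphism algebra is layered, since coordinate subspaces pull back to linear subspaces of $P$ or to the empty set. Proposition~\ref{glue} gives a tilting sheaf on $\hX$ which is locally a summand of a sum of copies of this pullback. It is therefore regular.
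\end{proof}

To prove the Main Theorem, start with the sheaf of Proposition~\ref{top} on $X_\sigma$ for $\sigma\gg0$, and lower $\sigma$ until it is just above $\sigma_0$. The walls we meet are indexed by the nonempty admissible sets $J$. By \eqref{c1}, Proposition~\ref{cross} applies at each of them. By Proposition~\ref{walls}(i), the last stack is $X_w$. \qed

\section{Applications of the main result}\label{s5}

\subsection{Loops}

For a loop, $X_w$ is a stack version of the hypersurfaces studied by Koll\'ar \cite{Ko}. Condition \eqref{c2} is then empty, and the Main Theorem reaches well into the Fano range.

\begin{corollary}\label{loops}
Let $w$ be a loop and $a=\min a_i$. Then $X_w$ has a tilting sheaf in each of the following cases:
\begin{enumerate}[(i)]
\item $|q|\le1+(a-1)^2/a$;
\item $w=x_nx_1^{d-1}+x_1x_2^{d-1}+\dots+x_{n-1}x_n^{d-1}$ is the Klein polynomial of degree $d\ge3$, and $n\le(d-1)^2+1$.
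\end{enumerate}
\end{corollary}

\begin{proof}
Use \eqref{e2} and $\alpha_k\ge a_k-1$. In (i) we have $q_k^\vee\le1/a$. In (ii) we have $q_k=q^\vee_k=1/d$, so $d\,\delta(J)\ge d-n+(d-2)(d-1)\ge0$ for $J\neq\emptyset$.
\end{proof}

The case $d=3$, $n=5$ is the example of \cite{FKK2}. So this stack has a tilting sheaf, although it has no full exceptional collection of line bundles.

\subsection{Polynomials in few variables}

\begin{corollary}
The stack $X_w$ has a tilting sheaf for every invertible polynomial with $n\le4$, and for every loop with $n=5$.
\end{corollary}

\begin{proof}
Summing the equations $a_iq_i+q_{i^-}=1$ over a loop of length at most $3$ shows that its weights have sum at most $1$. So \eqref{c2} holds. By \eqref{e1},
\[
\delta(J)=1+\sum_{k\in J^-}(a_k-2+\beta_{k^-})-\sum_{i\in I}\beta_i ,
\]
and $\beta_i\le1/2$ for $i\in I$. This gives \eqref{c1} whenever $I$ has at most two elements. The remaining case is a loop with $n=5$ and $J^-=\{k\}$. There $I$ has three elements, one of which is $k^-$, and its contribution cancels.
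\end{proof}

\begin{remark}
{\rm For the Klein cubic fourfold and a one-element set $J$ we have $\delta(J)=-1/8$. At such a wall the derived category of $X_-$ is the smaller of the two, and Proposition~\ref{cross} gives no information. Our method does not decide the question of Lekili and Ueda for this stack, nor for the other Fano stacks that violate \eqref{c1} or \eqref{c2}.}
\end{remark}

\end{document}
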